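\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Tm}{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global existence versus quenching in a singular prey--predator system with unequal diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaucel and Langlais added diffusion to a model for an island prey and an introduced predator. After scaling, their system is
\[
u_t=\Delta u+au(1-u)-v,\qquad v_t=d\Delta v+rv\Big(1-\frac vu\Big),
\]
with $a,r,d>0$ and no-flux boundary conditions. The prey density $u$ may reach zero in finite time, which is called quenching. If $r\ge1$, this happens neither for the kinetic equations nor for $d=1$. We ask what becomes of this statement when $d\neq1$. We first prove that in any bounded smooth domain of $\R^n$ all positive solutions are global provided that $r>1$ and $|d-1|\le c_n(r-1)$, where $c_n>0$ depends only on $n$. We then prove that the statement fails for fast predators: for every $r\ge1$, some solutions in a ball quench as soon as $d\ge C_nr$ if $n\ge3$, or $d\ge C_2r\ln^2(1+r)$ if $n=2$. Thus diffusion alone can cause quenching. For large $r$, the ratio $d$ of diffusivities at which this begins has exact order $r$ when $n\ge3$, and order $r$ up to a logarithmic factor in the plane.
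\end{abstract}

\section{Introduction and main results}

We study the loss of positivity in a reaction--diffusion model for a native prey and an introduced predator on an island. Its kinetics come from the bird--cat models of Courchamp, Langlais and Sugihara \cite{CLS,CS}. The spatial version, analysed by Gaucel and Langlais \cite{GL}, is
\begin{equation}\label{orig}
B_t=d_b\Delta B+r_bB\Big(1-\frac B{K_b}\Big)-\mu C,\qquad
C_t=d_c\Delta C+r_cC\Big(1-\frac{\mu C}{B}\Big).
\end{equation}
Here $B$ and $C$ are the densities of prey and predators. Each predator consumes prey at the constant rate $\mu$, and $B/\mu$ is the carrying capacity of the predators. Put $u=B/K_b$, $v=\mu C/K_b$, $a=r_b$, $r=r_c$ and $d=d_c/d_b$, and divide lengths by $\sqrt{d_b}$. The no-flux problem for \eqref{orig} becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&u_t=\Delta u+au(1-u)-v,&&x\in\Omega,\ t>0,\\
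&v_t=d\Delta v+rv\Big(1-\frac vu\Big),&&x\in\Omega,\ t>0,\\
&\partial_\nu u=\partial_\nu v=0,&&x\in\partial\Omega,\ t>0,\\
&u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega\subset\R^n$ is a bounded domain with smooth boundary, $a,r,d>0$, and
\begin{equation}\label{data}
u_0,v_0\in C^0(\overline\Omega),\qquad u_0>0,\quad v_0>0\quad\text{on }\overline\Omega.
\end{equation}

Both components stay bounded. However, the loss term $-v$ does not vanish with $u$, so $u$ may reach zero in finite time, and the second equation then becomes singular. This is called \emph{quenching}. It is the only obstruction to global classical solvability.

For $d=1$ the question is governed by the ratio $P=v/u$, which solves
\begin{equation}\label{ratio}
P_t=\Delta P+2\nabla\ln u\cdot\nabla P+P\big[r-a(1-u)-(r-1)P\big].
\end{equation}
If $r<1$, spatially constant solutions with large $P$ quench. If $r\ge1$, the maximum principle bounds $P$ on finite time intervals, and all solutions are global. The ratio $P$ is the basis of \cite{GL}, where the kinetic system is classified and the results are partly extended to equal diffusivities.

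Ducrot and Langlais constructed invasion and co-extinction waves \cite{DL12} and global weak solutions \cite{DL14}. Ducrot, Guo and Shimojo \cite{DGS} studied the shadow system, which is the formal limit $d\to\infty$. They obtained global existence and quenching results for it, and some further global existence results for \eqref{sys}. For travelling waves with nonlocal dispersal, see \cite{GHW}.

When $d\ne1$, the equation for $P$ acquires the term $(d-1)P\Delta u/u$, and the maximum principle argument is lost. This leaves a basic question: \emph{does $r\ge1$ still exclude quenching when the diffusivities differ, and if not, how large must $r$ be?} We know of no earlier example of quenching in \eqref{sys} with $r\ge1$, and of no global existence theorem for arbitrary data that covers fast predators in all dimensions.

Our first result says that the self-limitation of the predators compensates for a difference of diffusivities proportional to $r-1$.

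\begin{theorem}\label{thA}
For each $n\ge1$ there is $c_n>0$, depending only on $n$, with the following property. If $a>0$, $r>1$ and
\begin{equation}\label{condA}
|d-1|\le c_n(r-1),
\end{equation}
then for all data satisfying \eqref{data} the problem \eqref{sys} has a unique global positive classical solution, and this solution is bounded.
\end{theorem}

\begin{remark}[Notes on global existence]\
\begin{itemize}
\item[(R1)] For each $r>1$ the theorem covers an interval of ratios $d$ around $1$. For each $d>0$ it covers all sufficiently large $r$. A positive lower bound for $u$ that is uniform in time is not claimed.
\item[(R2)] The quotient $(d-1)/(r-1)$ is the natural parameter. For $d,r>1$, the leading part $u_t=\Delta u-v$, $v_t=d\Delta v-rv^2/u$ of the system has the solutions
\[
u=\exp\Big(-\frac{d-r}{r-1}k^2t\Big)\cosh(kx_1),\qquad v=\frac{d-1}{r-1}k^2u,\qquad k>0.
\]
These decay arbitrarily fast precisely when this quotient exceeds $1$.
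\item[(R3)] Near a quenching point, Harnack's inequality forces $v$ to be large compared with $u$ on a suitable small region (Lemma \ref{select}). The selection of this region is in the spirit of the doubling lemma of \cite{PQS}. We contradict the lower bound by local estimates of Keller--Osserman type, one of which uses the functional $\int\phi\,v^pu^{2-p}$. Product functionals of this kind are classical for the Gierer--Meinhardt system \cite{Jiang,MT} and for chemotaxis with singular sensitivity \cite{W}. Li and Xiang \cite{LX} combine them, as we do, with absorption by a quadratic damping term.
\end{itemize}
\end{remark}

Our second result answers the first half of the question in the negative, in every dimension $n\ge2$.

\begin{theorem}\label{thB}
For each $n\ge2$ there is $C_n>0$, depending only on $n$, with the following property. Let $\Omega\subset\R^n$ be a ball, let $a>0$ and $r\ge1$, and assume that
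\begin{equation}\label{condB}
d\ge C_n\,r\quad\text{if }n\ge3,\qquad\qquad d\ge C_2\,r\ln^2(1+r)\quad\text{if }n=2.
\end{equation}
Then there are positive radial $u_0,v_0\in C^\infty(\overline\Omega)$ for which the solution of \eqref{sys} quenches in finite time.
\end{theorem}

\begin{remark}[Notes on diffusion-driven quenching]\
\begin{itemize}
\item[(R4)] Since $r\ge1$, all positive solutions of the kinetic system, and of \eqref{sys} with $d=1$, are global. The singularity is therefore caused by the difference of the diffusivities. For the analogous phenomenon of diffusion-induced blow-up, see \cite{MNY}.
\item[(R5)] In a ball, let $d_*(r)$ be the infimum of those $d\ge1$ for which some solution quenches. For $n\ge3$ and $r>1$ the two theorems give
\[
1+c_n(r-1)\le d_*(r)\le C_nr .
\]
For $n=2$ the upper bound carries the extra factor $\ln^2(1+r)$.
\item[(R6)] The proof propagates the inequalities $\frac12v\le\Delta u\le2v$ through arbitrarily many spatial scales. For this we compare two averages against backward heat kernels, a device familiar from blow-up theory \cite{GK}.
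\item[(R7)] We do not determine the exact value of $d_*(r)$. Our theorems also leave undecided the case $n=1$ with large $d$, and slow predators with $1-d>c_n(r-1)$.
\end{itemize}
\end{remark}

Theorem \ref{thA} is proved in Section \ref{secA} and Theorem \ref{thB} in Section \ref{secB}. The letter $K$ denotes positive constants depending only on $n$, whereas $C$ and $c$ may depend on the parameters and on the solution. We always write $P=v/u$.

\section{Global existence of classical solutions}\label{secA}

We start with local solvability and the description of a finite existence time.

\begin{lemma}\label{local}
Under \eqref{data}, the problem \eqref{sys} has a unique positive classical solution on a maximal interval $[0,\Tm)$, and $u,v\le M:=\max\{1,\|u_0\|_{L^\infty},\|v_0\|_{L^\infty}\}$. If $T:=\Tm<\infty$, then there is $x_*\in\overline\Omega$ such that
\begin{equation}\label{vanish}
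u(x,t)\le C\big(|x-x_*|+\sqrt{T-t}\big)\qquad\text{in }\overline\Omega\times[T/2,T).
\end{equation}
\end{lemma}

\begin{proof}
The nonlinearities are locally Lipschitz on $\{u>0\}$. This gives local existence and uniqueness, and $v>0$ by the maximum principle. Comparison yields first $u\le M$ and then $v\le M$. Hence $T<\infty$ forces $\inf u=0$. Since $u_t-\Delta u$ is bounded, $L^p$ theory \cite{LSU} shows that $u$ extends to $\overline\Omega\times[T/2,T]$, Lipschitz in $x$ and $\frac12$-H\"older in $t$. The extension vanishes at some point $(x_*,T)$.
\end{proof}

In the rest of this section we assume that $T=\Tm<\infty$, and we derive a contradiction from \eqref{condA}. Let $\delta(\cdot,\cdot)$ be the geodesic distance in $\overline\Omega$. Given a point $(x,t)$ and a radius $\varrho>0$, we put
\[
\omega(z,t')=\frac{\delta(z,x)}{\varrho}+\frac{t-t'}{\varrho^2},\qquad
E_\lambda=\{(z,t')\in\Omega\times(0,t):\omega<\lambda\},
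\]
\[
[v]_p=\Big(\varrho^{-n-2}\iint_{E_7}v^p\Big)^{1/p}.
\]
Note that $|\nabla\omega|\le1/\varrho$ a.e.\ and that $\iint_{\Omega\times(0,t)}e^{-\omega}\le K\varrho^{n+2}$. In particular $|E_8|\le K\varrho^{n+2}$, and $[v]_{n+1}\le K[v]_p$ for $p\ge n+1$.

\subsection{A lower bound for the predators near a quenching point}

\begin{lemma}\label{harnack}
There are $H=H(n)\ge2$ and $\varrho_0>0$ such that
\[
u(y,t-\varrho^2)\le Hu(x,t)+H\varrho^2[v]_{n+1}
\]
whenever $0<\varrho\le\varrho_0$, $t\in(T/2,T)$ and $x,y\in\overline\Omega$ satisfy $\delta(x,y)\le3\varrho$.
\end{lemma}

\begin{proof}
We use the Krylov--Safonov Harnack inequality with a right-hand side \cite{KS}, \cite[Chapter VII]{Lieb}. Let $w\ge0$ be a strong solution of
\[
w_t-a^{ij}\partial_{ij}w-b\cdot\nabla w-b_0w=f\quad\text{in }Q=B_{4\varrho}(x)\times(t-2\varrho^2,t],
\]
where $\frac12I\le(a^{ij})\le2I$ and $\varrho|b|+\varrho^2|b_0|\le1$. Then, for $|y-x|\le\frac72\varrho$,
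\[
w(y,t-\varrho^2)\le K\big(w(x,t)+\varrho^{n/(n+1)}\|f\|_{L^{n+1}(Q)}\big).
\]
Away from $\partial\Omega$ we apply this to $u$, with $b_0=a(1-u)$ and $f=-v$. Near $\partial\Omega$ we use Fermi coordinates and reflect $u$ evenly. Because $\partial_\nu u=0$, the reflected function is a strong solution of an equation of the above form. For small $\varrho_0$ the bounds on the coefficients hold and lengths are distorted by a factor at most $1.1$. Hence $Q$ is folded into $\{\delta(\cdot,x)<5\varrho\}\times(t-2\varrho^2,t]$, on which $\omega<7$.
\end{proof}

Let $N=\ln(2H)>1$. For $\gamma,\sigma>0$ we introduce the weight
\[
\Psi_{\gamma,\sigma}(z,t')=\gamma\ln(T-t')+N\Big(\frac{T-t'}{\sigma^2}+\frac{\delta(z,x_*)^2}{T-t'}\Big),
\]
and we consider the condition
\begin{equation}\label{decay}
\max_{z\in\overline\Omega}\big(ue^{-\Psi_{\gamma,\sigma}}\big)(z,t')\to0\qquad\text{as }t'\to T.
\end{equation}
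It does not depend on $\sigma$. By \eqref{vanish}, it holds for $\gamma=\frac14$.

\begin{lemma}\label{select}
Let $\gamma=\frac14$, or let $\gamma\ge8N$ and assume \eqref{decay}. For all small $\sigma>0$, the function $ue^{-\Psi_{\gamma,\sigma}}$ attains its maximum $\Lambda$ on $\overline\Omega\times[0,T)$, and there are $u_*>0$, $\varrho\in(0,3\sigma]$ and $(x,t)\in\overline\Omega\times(T/2,T)$ such that
\begin{equation}\label{sel}
u_*\ge\Lambda\varrho^{2\gamma},\qquad u\le Ku_*\ \text{ in }E_8,\qquad \varrho^2[v]_{n+1}\ge\frac{u_*}{2H}.
\end{equation}
If $\gamma\ge8N$, then in addition $u\le u_*e^{4N\omega}$ in $E_{\gamma/N}$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{\gamma,\sigma}$. By \eqref{decay} the maximum is attained at some $(y,s)$. We have $ue^{-\Psi}\le Ce^{-NT/(2\sigma^2)}$ for $t'\le T/2$, while $ue^{-\Psi}=ce^{-NT/(4\sigma^2)}$ at $(x_*,3T/4)$. Hence $s>T/2$ for small $\sigma$. Put $u_*=u(y,s)$, $\tau=T-s$ and $\delta_*=\delta(y,x_*)$. Then
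\begin{equation}\label{under}
u\le u_*e^{\Psi-\Psi(y,s)}\qquad\text{and}\qquad u_*\ge\Lambda\tau^\gamma .
\end{equation}
We shall choose $\varrho\le\min\{3\sigma,\sqrt\tau\}$ and $x$ with $\delta(x,y)\le3\varrho$ so that, with $t=s+\varrho^2<T$,
\begin{equation}\label{drop}
\Psi(x,t)\le\Psi(y,s)-N .
\end{equation}
Then $u(x,t)\le u_*/(2H)$, and Lemma \ref{harnack} gives the last inequality in \eqref{sel}. The first follows from \eqref{under}. Define $\hat\varrho$ by
\[
\frac1{\hat\varrho^2}=\frac{\gamma}{N\tau}+\frac1{\sigma^2}+\frac{\delta_*^2}{\tau^2}.
\]

\emph{Case 1: $\tau\ge8\hat\varrho^2$.} This is always the case if $\gamma\ge8N$. Let $\varrho=\hat\varrho$, so that $\varrho\le\sigma$, $\delta_*\varrho\le\tau$ and $\gamma\varrho^2\le N\tau$. Take $x$ on a shortest path from $y$ to $x_*$, with $\delta(x,x_*)=(\delta_*-3\varrho)_+$. We claim that
\[
\frac{\delta_*^2}{\tau}-\frac{(\delta_*-3\varrho)_+^2}{\tau-\varrho^2}\ge\frac{\delta_*^2\varrho^2}{\tau^2}.
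\]
This is clear if $\delta_*\le3\varrho$. Otherwise the left-hand side is at least
\[
\frac{\delta_*^2}\tau-\frac{\delta_*(\delta_*-3\varrho)}{\tau-\varrho^2}
=\frac{\delta_*\varrho(3\tau-\delta_*\varrho)}{\tau(\tau-\varrho^2)}\ge\frac{2\delta_*\varrho}{\tau}\ge\frac{\delta_*^2\varrho^2}{\tau^2}.
\]
The other two terms of $\Psi$ decrease by at least $\gamma\varrho^2/\tau$ and $N\varrho^2/\sigma^2$. This proves \eqref{drop}.

Next let $j=\delta(z,x)/\varrho$ and $k=(t-t')/\varrho^2\ge0$ satisfy $j+k\le\tau/\varrho^2$. Since $T-t\ge\frac78\tau$,
\[
\Psi(z,t')-\Psi(x,t)\le\frac87Nk+Nk+\frac87N\,\frac{2\delta_*j\varrho+j^2\varrho^2}{\tau}\le4N(j+k).
\]
As $\tau/\varrho^2\ge\max\{8,\gamma/N\}$, both upper bounds for $u$ follow from \eqref{under}.

\emph{Case 2: $\tau<8\hat\varrho^2$.} Then $\gamma=\frac14$, $\tau<8\sigma^2$ and $\delta_*^2<8\tau$. Take $x=x_*$ and $\varrho^2=(1-e^{-4N})\tau\ge\frac89\tau$. Then $\delta_*\le3\varrho$ and $T-t=e^{-4N}\tau$, so \eqref{drop} holds. In $E_8$ we have $e^{-4N}\tau\le T-t'\le9\tau$ and $\delta(z,x_*)\le8\sqrt\tau$. Hence $\Psi-\Psi(y,s)\le K$ there.
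\end{proof}

\subsection{Upper bounds for the predators from logistic damping}

We first treat large $r$.

\begin{lemma}\label{large}
There is $\epsilon_n\in(0,1)$ such that $T<\infty$ is impossible if $1+d\le\epsilon_nr$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{select} with $\gamma=\frac14$ and with $\sigma$ so small that $r\varrho^2\le1$ and $8\varrho^2<T/2$. Let $p=n+1$, $\chi=(1-\omega/8)_+$ and $\phi=\chi^{2p+2}$. Testing the second equation of \eqref{sys} with $p\phi v^{p-1}$ and using Young's inequality, we obtain
\[
\frac{d}{dt'}\int_\Omega\phi v^p+pr\int_\Omega\frac{\phi v^{p+1}}{u}
\le\int_\Omega v^p\Big(\partial_{t'}\phi+d\frac{|\nabla\phi|^2}{\phi}+pr\phi\Big)
\le\frac{K(1+d)}{\varrho^2}\int_\Omega(\chi^2v)^p .
\]
We integrate over $(0,t)$, use $u\le Ku_*$ in $E_8$, and apply H\"older's inequality. Since $\chi\ge\frac18$ in $E_7$, this gives
\[
\varrho^2[v]_{p+1}\le K\,\frac{1+d}{r}\,u_* .
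\]
For small $\epsilon_n$ this contradicts \eqref{sel}.
\end{proof}

For moderate $r$ we have to retain the cancellation that is visible in \eqref{ratio}. The following functional does so.

\begin{lemma}\label{mixed}
Let $p\ge4$ and $32p|d-1|\le1$, and put $G=u^2P^p=v^pu^{2-p}$ and $A=r+aM$. Then every nonnegative Lipschitz function $\phi$ on $\overline\Omega\times[0,T)$ satisfies, for a.e.\ time,
\[
\frac{d}{dt}\int_\Omega\phi G+p(r-1)\int_\Omega\phi GP\le\int_\Omega G\Big(\phi_t+36\frac{|\nabla\phi|^2}{\phi}+pA\phi\Big),
\]
where the quotient is read as $0$ on $\{\phi=0\}$.
\end{lemma}

\begin{proof}
The reaction terms contribute to $G_t/G$ the amount
\[
pr(1-P)-(p-2)\big(a(1-u)-P\big)\le pA-p(r-1)P .
\]
Put $X=\nabla\ln u$, $h=p\nabla\ln P$ and $S^2=|X|^2+|h|^2$. Then $Y:=\nabla\ln v=X+h/p$ and $g:=\nabla\ln G=2X+h$. After integration by parts, the diffusion terms contribute
\[
-\int_\Omega\phi G\,\mathcal Q-\int_\Omega G\,\nabla\phi\cdot\big(g+p(d-1)Y\big),
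\]
where
\begin{align*}
\mathcal Q&=pd\,(g-Y)\cdot Y-(p-2)(g-X)\cdot X\\
&=2|X|^2+2X\cdot h+\Big(1-\frac1p\Big)|h|^2+p(d-1)(g-Y)\cdot Y .
\end{align*}
Since $p\ge4$, the first three terms in the last line add up to at least $S^2/8$. Moreover $|Y|$ and $|g-Y|$ are at most $\sqrt2S$. Hence $\mathcal Q\ge S^2/16$ and $|g+p(d-1)Y|\le3S$. Young's inequality completes the proof.
\end{proof}

A localized version of this inequality shows that $u$ vanishes at most to a controlled order.

\begin{lemma}\label{order}
There is $K_*=K_*(n)$ such that, if $p\ge\max\{14,n\}$, $p(r-1)\ge K_*$ and $32p|d-1|\le1$, then \eqref{decay} fails for $\gamma=Np$.
\end{lemma}

\begin{proof}
Assume \eqref{decay}. Apply Lemma \ref{select} with $\sigma$ so small that $pA\varrho^2\le1$ and $p\varrho^2<T/2$. Let
\[
\chi=(1-\omega/p)_+,\qquad B=8N+4,\qquad\phi=\chi^{Bp},\qquad m=Bp-2p-2\ge(8N+1)p .
\]
Then $\partial_{t'}\phi+36|\nabla\phi|^2/\phi+pA\phi\le K\varrho^{-2}\chi^{Bp-2}$, with $K$ independent of $p$. Integrating Lemma \ref{mixed} over $(0,t)$ yields
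\[
p(r-1)\iint(\chi^2P)^{p+1}u^2\chi^m\le\frac K{\varrho^2}\iint(\chi^2P)^pu^2\chi^m .
\]
In $E_p$ we have $u\le u_*e^{4N\omega}$ and $\chi^p\le e^{-\omega}$, so that $u^2\chi^m\le u_*^2e^{-\omega}$. By H\"older's inequality,
\[
\iint\phi\,u^2P^{p+1}\le\Big(\frac{K}{p(r-1)\varrho^2}\Big)^{p+1}Ku_*^2\varrho^{n+2}.
\]
In $E_7$ we have $\phi\ge2^{-14B}$ and $v^{p+1}\le(Ku_*)^{p-1}u^2P^{p+1}$. Therefore
\[
\varrho^2[v]_{p+1}\le\frac{Ku_*}{p(r-1)},
\]
which contradicts \eqref{sel} if $K_*$ is large.
\end{proof}

The global version of the same inequality forces vanishing of higher order.

\begin{lemma}\label{near}
Let $p$ be as in Lemma \ref{order} and $q=2Np+n$. If $32q|d-1|\le1$, then $T<\infty$ is impossible.
\end{lemma}

\begin{proof}
Put $\gamma=Np$. By Lemma \ref{order} there are $y_j\in\overline\Omega$ and $\tau_j\to0$ such that
\[
u(y_j,T-\tau_j)\ge c\,\tau_j^{\gamma}\exp\big(N\delta(y_j,x_*)^2/\tau_j\big).
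\]
Apply Lemma \ref{select} to $\Psi_{1/4,\sigma}$ with $\sigma^2=\tau_j$. Evaluation at $(y_j,T-\tau_j)$ shows that $\Lambda\ge c\sigma^{2\gamma-1/2}$, and hence
\begin{equation}\label{ulow}
u_*\ge c\,\sigma^{2\gamma-1/2}\varrho^{1/2}.
\end{equation}
On the other hand, Lemma \ref{mixed} with exponent $q$ and $\phi\equiv1$ gives $\int_\Omega v^qu^{2-q}\le C$ on $[0,T)$. Since $u\le Ku_*$ in $E_7$, it follows that $[v]_q\le Cu_*^{1-2/q}\varrho^{-n/q}$. By \eqref{sel}, this implies $u_*\le C\varrho^{q-n/2}$. Together with \eqref{ulow} and $\varrho\le3\sigma$, we arrive at
\[
\sigma^{2\gamma-1/2}\le C\sigma^{q-(n+1)/2}=C\sigma^{2\gamma-1/2+n/2},
\]
with $C$ independent of $j$. This is false for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $c_n\le\epsilon_n/2$. If $r\ge4/\epsilon_n$, then \eqref{condA} gives $(1+d)/r\le2/r+c_n\le\epsilon_n$, and Lemma \ref{large} applies. If $1<r<4/\epsilon_n$, take $p=\max\{14,n,K_*/(r-1)\}$. Then $q=2Np+n\le K/(r-1)$, so \eqref{condA} implies $32q|d-1|\le1$ once $c_n$ is small, and Lemma \ref{near} applies. In both cases $\Tm=\infty$. Boundedness is part of Lemma \ref{local}.
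\end{proof}

\section{Finite-time quenching for fast predators}\label{secB}

Let $n\ge2$, and suppose that Theorem \ref{thB} is false. Then for each $k\in\mathbb N$ there are a ball $\Omega=B_L(0)$ and parameters $a>0$, $r\ge1$ and $d$ satisfying \eqref{condB} with $C_n=k$, for which all positive smooth radial data yield global solutions. We usually suppress the index $k$, and all limits refer to $k\to\infty$. Put
\[
\theta=\frac rd,\qquad\eta=8\sqrt{(n+1)\theta}.
\]
Then
\begin{equation}\label{limits}
\theta\to0,\qquad d\to\infty,\qquad\text{and}\qquad\eta\ln d\to0\ \text{ if }n=2 .
\end{equation}
For the last assertion, note that $(\ln d)^2/d$ decreases for large $d$ and that $\ln\big(kr\ln^2(1+r)\big)\le\ln k+3\ln(1+r)$. We may assume that $\eta\le\frac12$.

Radial functions are written as functions of $\rho=|x|$. We fix radii
\[
0<\ell\le\min\Big\{\frac14,\frac L2\Big\}\quad\text{with}\quad(a+r)\ell^2\le1,\qquad\ell_1=\theta\ell .
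\]

\subsection{The initial data}

\begin{lemma}\label{profile}
The radial solution of
\[
\Delta U=\frac34V,\qquad\Delta V=\theta\frac{V^2}{U},\qquad U(0)=V(0)=1,
\]
exists on $\R^n$. Both components are increasing in $\rho$, and
\[
0\le\frac{\rho V'}V\le\frac\eta4,\qquad\frac{\rho^2V}{4(n+1)}\le U\le(1+\rho^2)V,\qquad
\frac{\rho V'}{V}\ge\frac\theta K\ \text{ for }\rho\ge1 .
\]
\end{lemma}

\begin{proof}
Monotonicity and the upper bound for $U$ follow by integration. The function $\xi=\rho V'/V$ solves
\[
\rho\xi'=\theta\rho^2\frac VU-(n-2)\xi-\xi^2,\qquad\xi(0)=0 .
\]
As long as $\xi\le1$, we have $V(\rho')\ge V(\rho)\rho'/\rho$ for $\rho'\le\rho$. Integrating the equation for $U$ twice then gives $U\ge\rho^2V/(4(n+1))$. Consequently $\xi^2\le4(n+1)\theta=\eta^2/16$. Thus these bounds persist and the solution is global. The last estimate follows by integrating $\Delta V\ge\theta V/(1+\rho^2)$ over $B_\rho$.
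\end{proof}

Let $\psi$ be smooth and nondecreasing, with $\psi(\rho)=\rho$ for $\rho\le\frac32\ell$, and equal to a constant not exceeding $2\ell$ for $\rho\ge\frac74\ell$. For $0<\varepsilon\le\ell_1$ we take
\[
u_0(x)=\frac{\varepsilon^2U(\psi(|x|)/\varepsilon)}{V(2\ell/\varepsilon)},\qquad
v_0(x)=\frac{V(\psi(|x|)/\varepsilon)}{V(2\ell/\varepsilon)},\qquad T_1=10\varepsilon^2 .
\]
These data are smooth, positive, at most $1$, and constant near $\partial\Omega$. In $B_{3\ell/2}$ they satisfy
\begin{equation}\label{init}
\Delta u_0=\frac34v_0,\qquad\Delta v_0=\theta\frac{v_0^2}{u_0},\qquad u_0\le(\varepsilon^2+\rho^2)v_0 .
\end{equation}
The corresponding solution is global by assumption. It is radial, smooth up to $t=0$, and bounded by $1$. We write $\xi=\rho v_\rho/v$.

\begin{lemma}\label{annulus}
For each $k$, if $\varepsilon$ is small enough, then for $\ell_1\le\rho\le\ell$ and $0\le t\le T_1$,
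\[
\frac12<\frac{\Delta u}{v}<2,\qquad0<\xi<\eta,\qquad u\le2u_0,\qquad v\ge\frac{v_0}2,\qquad
\Big|\frac{v_t}{v}-r\Big|\le\theta\ell^{-1/2}T_1^{-3/4}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{profile} and \eqref{init}, on $\{\ell_1/2\le\rho\le3\ell/2\}$ the data are bounded away from zero and bounded in every $C^m$, uniformly in $\varepsilon$. Since $|u_t-\Delta u|\le1+a$, the function $u$ stays bounded away from zero on a slightly smaller annulus, for a time independent of $\varepsilon$. Interior estimates up to the initial time \cite{LSU} then bound all derivatives of $u$ and $v$ on $\{\ell_1\le\rho\le\ell\}$ during this time, uniformly in $\varepsilon$. At $t=0$ we have $\Delta u/v=\frac34$ and $\theta/K\le\xi\le\eta/4$ on this set. The claims follow because $T_1\to0$ as $\varepsilon\to0$.
\end{proof}

For each $k$ we now fix $\varepsilon$ so small that Lemma \ref{annulus} holds and
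\begin{equation}\label{eps}
\varepsilon\le\theta^2\ell,\qquad dT_1\le\ell^2 .
\end{equation}
Let $t_*\in(0,T_1]$ be the largest time in this interval for which
\begin{equation}\label{boot}
\frac12v\le\Delta u\le2v\qquad\text{in }\overline{B_\ell}\times[0,t_*].
\end{equation}
We extend $u$ and $v$ to $t<0$ by their initial values.

\subsection{A priori estimates up to the time $t_*$}

\begin{lemma}\label{space}
In $\overline{B_\ell}\times(-\infty,t_*]$ we have
\[
0\le\xi\le\eta,\qquad\rho^2P\le6(n+1),\qquad0\le u_\rho\le\frac2n\rho v .
\]
\end{lemma}

\begin{proof}
For $t\le0$ this follows from Lemma \ref{profile}. For $t>0$, \eqref{boot} gives $u_\rho\ge0$. The function $q=v_\rho$ solves
\[
\frac1dq_t=q_{\rho\rho}+\frac{n-1}\rho q_\rho-\frac{n-1}{\rho^2}q+\theta(1-2P)q+\theta P^2u_\rho ,
\]
and it is nonnegative for $t=0$, $\rho=0$ and $\rho=\ell$. Hence $v_\rho\ge0$, and \eqref{boot} yields $u_\rho\le2\rho v/n$.

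As long as $\xi\le\eta\le1$, two integrations of $\Delta u\ge v/2$ give $\rho^2P\le6(n+1)$, as in Lemma \ref{profile}. Then $\zeta:=\rho u_\rho/u\le\frac2n\rho^2P\le18$. A computation shows that
\[
\frac1d\xi_t=\xi_{\rho\rho}+\frac{n-3+2\xi}{\rho}\xi_\rho-\frac{2(n-2)\xi+2\xi^2}{\rho^2}+\theta P(\zeta-\xi).
\]
If $\xi$ reached the value $\eta$ for a first time, it would do so at some $\rho\in(0,\ell)$. There we would get $2\eta^2\le108(n+1)\theta$, contrary to the definition of $\eta$.
\end{proof}

Next we show that $v$ varies slowly in time, although it diffuses much faster than $u$. This is the only place where the logarithm in \eqref{condB} is needed.

\begin{lemma}\label{time}
Let $w=\ln v-r\max\{t,0\}$. For $0<\rho\le\ell$, $t\le t_*$ and $h>0$,
\[
|w(\rho,t)-w(\rho,t-h)|\le
\begin{cases}
K\eta\big(1+\ln_+(dh/\rho^2)\big)&\text{if }n=2,\\
K\theta\,(h/\rho^2)^{1/4}&\text{if }n\ge3.
\end{cases}
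\]
\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{init},
\begin{equation}\label{weq}
\frac1dw_t=\Delta w+|\nabla w|^2-\theta P\qquad\text{in }B_\ell\times(-\infty,t_*].
\end{equation}

Let $n=2$. Since $w$ does not depend on $t$ for $t\le0$, we may assume that $h\le T_1$. Then $R:=\max\{\rho,\sqrt{dh}\}\le\ell$ by \eqref{eps}. Take $\varphi\ge0$ supported in $\{R/2<|x|<R\}$, with $\int\varphi=1$ and $\int|\nabla\varphi|\le K/R$. By Lemma \ref{space} and \eqref{weq},
\[
\Big|\frac{d}{dt}\int\varphi w\Big|\le\frac{K\eta d}{R^2},\qquad
\Big|w(\rho,\cdot)-\int\varphi w\Big|\le\eta\ln\frac{2R}{\rho}.
\]
The claim follows.

Let $n\ge3$, and let the superscript $h$ denote evaluation at time $t-h$. The difference $W=w-w^h$ solves
\[
\frac1dW_t=\Delta W+\frac{\xi+\xi^h}{\rho}W_\rho-\theta(P-P^h).
\]
We have $P/P^h=e^{W-\nu}$, where $\nu$ is the increment of $\ln u-r\max\{t,0\}$ between $t-h$ and $t$. By \eqref{boot} this function has time derivative at most $P+a+r\le K\rho^{-2}$ in absolute value, so $|\nu|\le Kh/\rho^2$. Therefore
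\[
-\operatorname{sgn}(W)(P-P^h)\le\max\{P,P^h\}\min\{1,|\nu|\}\le K_1\rho^{-2}(h/\rho^2)^{1/4}
\]
wherever $W\ne0$, with $K_1=K_1(n)\ge1$.

Let $\Theta=5K_1\theta(h/\rho^2)^{1/4}$. Then $\Theta_\rho<0$, and $\Delta\Theta\le-\Theta/(4\rho^2)$ because $n\ge3$. We have $|W|<\Theta$ for $t\le0$ and near $\rho=0$. By Lemma \ref{annulus} the same holds for $\rho=\ell$. At a first point where $|W|=\Theta$, the equation and $\xi+\xi^h\ge0$ would give
\[
0\le-\frac{\Theta}{4\rho^2}+\frac{\Theta}{5\rho^2},
\]
which is false.
\end{proof}

To control $\Delta u$ we use the combination
\[
Z=\Big(1-\frac1d\Big)\Delta u+\frac vd ,
\]
in whose equation the terms containing $\Delta v$ cancel. Indeed, for $t>0$,
\[
Z_t-\Delta Z=-\theta\frac{v^2}u+\theta v+\Big(1-\frac1d\Big)a\big((1-2u)\Delta u-2|\nabla u|^2\big).
\]
Lemma \ref{space} gives $|\nabla u|^2\le Kuv\le Kv$. Hence, in $B_\ell$,
\begin{equation}\label{Zeq}
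\Big|Z_t-\Delta Z+\theta\frac{v^2}u\Big|\le K(1+a)v\quad(0<t\le t_*),\qquad
|Z_t-\Delta Z|\le\theta\frac{v^2}{u}\quad(t<0).
\end{equation}

\subsection{Rescaled limits and the proof of quenching}

We call a sequence $(R_k,t_k)$ \emph{admissible} if $0<R_k\le3\ell_1$ and $0\le t_k\le t_*$. For such a sequence we put $V_k=v(R_k,t_k)$ and
\[
v_k(y,s)=\frac{v(R_ky,t_k+R_k^2s)}{V_k},\qquad u_k(y,s)=\frac{u(R_ky,t_k+R_k^2s)}{R_k^2V_k},
\]
and we rescale $Z$ to $Z_k$ in the same way as $v$. We consider these functions for $s\le0$ and $|y|\le\ell/R_k$. Note that $\ell/R_k\to\infty$ and $(1+a)R_k^2\le9\theta^2\to0$.

\begin{lemma}\label{blow}
Every admissible sequence has a subsequence for which the following holds with some constant $\mu\in[\frac12,2]$.
\begin{enumerate}
\item[(i)] We have $v_k\to1$, $Z_k\to\mu$ and $\Delta u_k\to\mu$ locally uniformly in $(\R^n\setminus\{0\})\times(-\infty,0]$. For $s$ in a bounded set and large $k$, we also have $v_k\le2(1+|y|)$.
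\item[(ii)] If $\mu\ne\frac34$, then $t_k/R_k^2\to\infty$.
\item[(iii)] If $\mu\ne\frac34$ and $u_k(0,0)\to S<\infty$, then
\[
u_k\to S+(\mu-1)s+\frac{\mu|y|^2}{2n}\quad\text{locally uniformly in }\R^n\times(-\infty,0].
\]
In particular, $\mu\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{time}, \eqref{limits} and $rT_1\to0$, we have $v_k\to1$ on $\{|y|=1\}$, locally uniformly in $s$. The bounds $0\le\xi\le\eta\to0$ give the remaining assertions about $v_k$.

By \eqref{boot}, $\frac12v_k\le Z_k\le2v_k$. By \eqref{Zeq} and Lemma \ref{space}, $(\partial_s-\Delta)Z_k\to0$ locally uniformly away from $y=0$. Hence a subsequence of $Z_k$ converges locally uniformly there to a caloric function with values in $[\frac12,2]$. Since $n\ge2$, the axis $y=0$ is removable for bounded caloric functions. A bounded caloric function on $\R^n\times(-\infty,0]$ is constant. As $d\to\infty$, $\Delta u_k$ has the same limit. This proves (i).

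If $t_k/R_k^2$ is bounded along a further subsequence, then $\Delta u_k=\frac34v_k$ at some fixed negative time $s$, and so $\mu=\frac34$. This proves (ii).

For (iii), radial integration of $\Delta u_k$ shows that $u_k(y,s)-u_k(0,s)\to\mu|y|^2/(2n)$ locally uniformly. For $s>-t_k/R_k^2$ we have
\begin{equation}\label{uk}
\partial_su_k=\Delta u_k-v_k+O(aR_k^2)u_k .
\end{equation}
Integrating this on $\{|y|=1\}$ identifies the limit. It is nonnegative for all $s\le0$, so $\mu\le1$.
\end{proof}

At each single scale $\Delta u/v$ is thus almost constant, but this constant may drift from one scale to the next. The following lemma shows that it cannot drift down to the lower bound in \eqref{boot}.

\begin{lemma}\label{drift}
If $u_k(0,0)\le1$ in Lemma \ref{blow}, then $\mu\ge\frac23$.
\end{lemma}

\begin{proof}
Let $\Gamma_\tau(x)=(4\pi\tau)^{-n/2}e^{-|x|^2/(4\tau)}$. Let $0\le\chi\le1$ be supported in $B_\ell$, with $\chi=1$ in $B_{\ell/2}$ and $\ell|\nabla\chi|+\ell^2|\Delta\chi|\le K$. Define
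\[
I(\tau)=\int\Gamma_\tau\chi\,Z(\cdot,t_k-\tau),\qquad J(\tau)=\int\Gamma_\tau\chi\,v(\cdot,t_k-\tau/d),\qquad
m_k(R)=\frac{I(R^2)}{J(R^2)} .
\]
By Lemma \ref{blow}(i) and dominated convergence,
\begin{equation}\label{mconv}
m_k(\lambda_kR_k)\to\mu\qquad\text{whenever }\lambda_k\to\lambda\in(0,\infty).
\end{equation}
The same applies to the admissible sequence $(3\ell_1,t_k)$. Since $t_k/\ell_1^2\to0$ by \eqref{eps}, Lemma \ref{blow}(ii) gives $m_k(3\ell_1)\to\frac34$.

Suppose that $\mu<\frac23$. For large $k$ there is a smallest $\hat R_k\in(R_k,3\ell_1)$ with $m_k(\hat R_k)=\frac23$, and \eqref{mconv} shows that $\hat R_k/R_k\to\infty$. We now rescale along $(\hat R_k,t_k)$ and mark the corresponding quantities with a hat. The new limit constant is $\frac23$, so $t_k/\hat R_k^2\to\infty$. Since $v$ is radially nondecreasing, $\hat u_k(0,0)\le(R_k/\hat R_k)^2\to0$. By Lemma \ref{blow}(iii),
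\begin{equation}\label{uhat}
\hat u_k\to-\frac s3+\frac23\beta(y),\qquad\text{where }\beta(y)=\frac{|y|^2}{2n}.
\end{equation}

Let $\tau=\hat R_k^2<t_k$. The minimality of $\hat R_k$ gives $m_k'(\hat R_k)\ge0$, that is,
\begin{equation}\label{cross}
I'(\tau)\ge\frac23J'(\tau).
\end{equation}
Using $\partial_\tau\Gamma_\tau=\Delta\Gamma_\tau$, we find that
\[
I'=\int\Gamma_\tau\chi(\Delta Z-Z_t)-\int Z\,(2\nabla\chi\cdot\nabla\Gamma_\tau+\Gamma_\tau\Delta\chi).
\]
The same formula holds for $J'$, with $v$ in place of $Z$ and $\Delta v-v_t/d=\theta(v^2/u-v)$ in place of $\Delta Z-Z_t$.

We multiply both formulas by $\tau/(\theta\hat V_k)$. On the support of $\nabla\chi$ we have $Z,v\le K\hat V_k\ell/\hat R_k$, and $\int(|\nabla\chi||\nabla\Gamma_\tau|+\Gamma_\tau|\Delta\chi|)\le K\ell^{-2}$. Hence the cut-off terms contribute at most $K\hat R_k/(\theta\ell)$. By \eqref{Zeq}, the lower-order terms contribute at most $K(1+a)\tau/\theta$. Both quantities tend to zero, by $\tau\le T_1$ and \eqref{eps}. Thus
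\begin{align*}
\frac{\tau I'(\tau)}{\theta\hat V_k}&=\int\Gamma_1(y)\chi(\hat R_ky)\,\frac{\hat v_k^2}{\hat u_k}(y,-1)\,dy+o(1),\\
\frac{\tau J'(\tau)}{\theta\hat V_k}&=\int\Gamma_1(y)\chi(\hat R_ky)\,\frac{\hat v_k^2}{\hat u_k}\Big(y,-\frac1d\Big)\,dy+o(1).
\end{align*}
In the first integral $\hat u_k(y,-1)\ge\hat u_k(0,-1)\to\frac13$, so dominated convergence applies. In the second we use Fatou's lemma. From \eqref{uhat} and \eqref{cross} we obtain
\begin{equation}\label{false}
\int_{\R^n}\frac{\Gamma_1}{\frac13+\frac23\beta}\ge\int_{\R^n}\frac{\Gamma_1}{\beta}.
\end{equation}
If $n=2$, the left-hand side is at most $3$ and the right-hand side is infinite. If $n\ge3$, the right-hand side equals $\frac n{n-2}$. By convexity of $\beta\mapsto1/\beta$, the left-hand side is then at most $\frac13+\frac23\cdot\frac n{n-2}<\frac n{n-2}$. So \eqref{false} fails in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
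\emph{Step 1: $t_*=T_1$ for all large $k$.} Otherwise, along a subsequence, there is $x_k$ such that $\Delta u/v\in\{\frac12,2\}$ at $(x_k,t_*)$. By Lemma \ref{annulus}, $|x_k|<\ell_1$. Lemmas \ref{annulus} and \ref{space}, together with \eqref{init}, give
\[
u(x_k,t_*)\le2u_0(\ell_1)\le4\ell_1^2v_0(\ell_1)\le(3\ell_1)^2v(3\ell_1,t_*).
\]
Hence there is $R_k\in(0,3\ell_1]$ with $u(x_k,t_*)=R_k^2v(R_k,t_*)$. We rescale along $(R_k,t_*)$ and put $y_k=x_k/R_k$. Then $u_k(0,0)\le u_k(y_k,0)=1$, and Lemmas \ref{blow}(iii) and \ref{drift} show that $\mu\in[\frac23,1]$ along a subsequence.

The points $y_k$ are bounded, because $\rho^2P\le K$ and $v$ is radially nondecreasing. By Lemma \ref{space} and \eqref{uk}, we have $u_k\ge\frac12$ on a backward cylinder of fixed size with top centre $(y_k,0)$. There $v_k^2/u_k$ is bounded, and hence so are $(\partial_s-\Delta)Z_k$ and $(d^{-1}\partial_s-\Delta)v_k$. We apply the interior gradient estimate for the heat equation to $Z_k(y,s)$ and to $v_k(y,s/d)$. It shows that $Z_k(\cdot,0)$ and $v_k(\cdot,0)$ are uniformly Lipschitz near $y_k$. Together with Lemma \ref{blow}(i), this yields $Z_k(y_k,0)\to\mu$ and $v_k(y_k,0)\to1$, even if $y_k\to0$. Thus $\Delta u/v\to\mu\in[\frac23,1]$ at $(x_k,t_*)$, a contradiction.

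\emph{Step 2: the prey becomes negative.} By Step 1 the sequence $(R_k,t_k)=(\varepsilon,T_1)$ is admissible. Here $t_k/R_k^2=10$, so $\mu=\frac34$ by Lemma \ref{blow}(ii). Fix $y$ with $|y|=1$. By \eqref{init}, $u_k(y,-10)\le2v_k(y,-10)\to2$. Moreover $\Delta u_k-v_k\to-\frac14$ at $y$, uniformly for $s\in[-10,0]$. Integrating \eqref{uk}, we conclude that
\[
\limsup_{k\to\infty}u_k(y,0)\le2-\frac{10}4<0 .
\]
This contradicts the positivity of $u$. Hence the assumption made at the start of this section is false, and Lemma \ref{local} shows that the resulting non-global solutions quench.
\end{proof}

\end{document}
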